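# ON THE RATE COEFFICIENTS FOR DISCRETE TIME OPTIMAL STOPPING IN ANY DIMENSION AND ON ANY HORIZON

Claude

*Autonomous unpublished manuscript*

We consider optimal stopping of a nondegenerate diffusion in $\mathbb R^d$, on a finite or infinite horizon. Let $V$ be the value function, and let $V^h$ be the value when stopping is allowed only on a grid of mesh $h$. We prove that $(V-V^h)/h$ converges, with no assumption on the shape or regularity of the stopping region. The limit is one quarter of the expected rate of decay of the payoff at the optimal stopping point, where only regular points of the free boundary are counted. Near every regular point the discrete stopping boundary is displaced by $-\zeta(1/2)\sqrt{h/2\pi}+o(\sqrt h)$ in the metric of the diffusion. This extends a theorem of Dupuis and Wang on one-dimensional perpetual problems, and it covers American puts of finite maturity on any number of assets.

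## 1. Introduction

Optimal stopping problems are usually analyzed in continuous time, while in practice one can often act only at the times $0,h,2h,\dots$. The standard example is the relation between American and Bermudan options. Two questions arise as $h\to0$.

- How much value is lost by the restriction to the grid?
- How far does the boundary of the stopping region move?

Dupuis and Wang [9] answered both for a one-dimensional, time-homogeneous diffusion on an infinite horizon. They assumed that both stopping regions are half-lines, that smooth fit holds, and that the second derivative of $V$ jumps at the threshold. They showed that the loss is of order $h$ and the displacement of order $\sqrt h$, and they expressed the coefficients through two universal constants $\Gamma$ and $\Theta$. Their proof optimizes over a single threshold, so it is tied to that setting.

The present paper treats the general problem. Let $\phi(t,x)$ be the payoff, with any discounting included. Let $\mathcal L$ be the generator of the space-time process $Z_t=(t,X_t)$, let $f=-\mathcal L\phi$, and let $\tau_*$ be the first optimal stopping time. We prove that

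$$V-V^h=\frac h4\,E\big[f(Z_{\tau_*});\,Z_{\tau_*}\in\mathcal R\big]+o(h).\tag{1.1}$$

Here $\mathcal R$ consists of the free boundary points at which $f>0$ and the stopping region has positive density. The free boundary may have singular points, and the process may stop at them with positive probability. They contribute nothing at order $h$, and (1.1) is false in general if they are counted. We also locate the discrete boundary near every point of $\mathcal R$.

In one space dimension the boundary correction goes back to Chernoff [6]. It was developed by Chernoff and Petkau [7] and Hogan [12], and proved for general random walks by Lai, Yao and AitSahlia [14]. For the value, bounds of order $h$ are known for semiconvex or smooth payoffs; see Bally and Pagès [1] and, more recently, Sun [19]. Howison [13] derived the corrections for the one-asset Bermudan put by formal matched asymptotics, and Herzberg [11] studied certain perpetual options on several assets. We know of no earlier proof that $(V-V^h)/h$ converges for the put of finite maturity, or for a general class of problems in dimension $d\ge2$.

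The proof rescales both problems by $\sqrt h$ near the optimal stopping point. It uses the monotonicity formula of Weiss [20] and the classification of homogeneous solutions by Caffarelli, Petrosyan and Shahgholian [5]. For Dini continuous data the resulting division into regular and singular points is due to Lindgren and Monneau [16]. Here $f$ is only continuous, so blow-ups need not be unique (compare Blank [4]), and the singular points require a separate probabilistic argument. As in [9], we assume that the diffusion is nondegenerate and that the payoff is twice differentiable near the free boundary. We do not estimate the $o(h)$ term.

Section 2 contains the assumptions, and Section 3 introduces the constants. In Section 4 we state the theorem, give examples, and reduce the proof to two propositions. These are proved in Section 5. The Appendix contains the proofs of two lemmas.

## 2. Notation, assumptions and preliminaries

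Fix $T\in(0,\infty]$ and an open set $\mathcal O\subset\mathbb R^d$. Under $P^z$, where $z=(t,x)$, the state process solves

$$dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x.$$

Put $Z_s=(s,X_s)$, $a=\sigma\sigma^\top$ and $\mathcal L=\partial_t+\frac12\operatorname{tr}(aD^2)+b\cdot\nabla$. If $T=\infty$, every function is given the value $0$ at $Z_\infty$.

For $0<h\le1$, the *grid times* are $T$ and the multiples of $h$ in $[0,T)$. We write $\lceil t\rceil$ for the first grid time not less than $t$. Define

$$V(z)=\sup_{t\le\tau\le T}E^z\phi(Z_\tau),$$

and let $V^h(z)$ be the same supremum over stopping times whose values are grid times. Set

$$u=V-\phi,\qquad w_h=(V-V^h)/h,\qquad \mathcal C=\{u>0\},\qquad\mathcal D=\{u=0\}.$$

The *free boundary* is $\mathcal B=\mathcal D\cap\overline{\mathcal C}\cap\{0<t<T\}$. Let $\tau_*$ be the entrance time of $Z$ into $\mathcal D$, and let $Z_*=Z_{\tau_*}$.

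**Condition 2.1.**

1. The coefficients $b,\sigma$ are locally Lipschitz, $a$ is positive definite, and $X$ does not leave $\mathcal O$ in finite time.
2. The functions $\phi$ and $V$ are continuous. Under each $P^z$, $\sup_s|\phi(Z_s)|$ is integrable, and $\phi(Z_s)\to0$ a.s. if $T=\infty$.
3. The payoff $\phi$ is $C^{1,2}$ in a neighborhood of $\mathcal B$. There we put $f=-\mathcal L\phi$.
4. There is a continuous function $g>0$ such that $|\phi|\le g$, the process $g(Z)$ is a supermartingale under each $P^z$, and
$$\phi(z)-E^z\phi(Z_{t+s})\le s\,g(z)\qquad\text{for }z\in\mathcal B,\ 0\le s\le\min(1,T-t).$$

**Remark 2.1.** Part 4 is a growth condition and allows convex kinks. For instance, its last inequality holds if $\phi$ is a maximum of smooth functions $\phi_i$ that satisfy Dynkin's formula and $-\mathcal L\phi_i\le g$.

We use the following standard facts [17]. The time $\tau_*$ is optimal, and $V(Z)$ is a uniformly integrable supermartingale which is a martingale up to $\tau_*$. Along the grid, $V^h(Z)$ is a uniformly integrable supermartingale which is a martingale up to the first grid time at which $V^h=\phi$. Also $V^h(z)=E^zV^h(Z_{\lceil t\rceil})$. Since $V\le g$, we have $u\le2g$.

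Let $N$ be a small neighborhood of $z_0\in\mathcal B$. Uniformly for $z$ near $z_0$, the probability of leaving $N$ by time $t+s$ is $o(s)$. By the supermartingale property,

$$E^z[g(Z_{t+s});\,Z\text{ leaves }N\text{ by time }t+s]=o(s).\tag{2.1}$$

Itô's formula therefore gives

$$\phi(z)-E^z\phi(Z_{t+s})=sf(z_0)+o(s)\qquad\text{as }z\to z_0,\ s\downarrow0.\tag{2.2}$$

In particular, $0\le f\le g$ on $\mathcal B$.

On a small cylinder about $z_0$, $V$ solves an obstacle problem with a $C^{1,2}$ obstacle and continuous boundary data. By the classical regularity theory [3], near $z_0$,

$$u\in W^{2,1}_p\ \text{ for all }p<\infty,\qquad\mathcal Lu=f\,1_{\{u>0\}}\ \text{ a.e.}\tag{2.3}$$

Let $U_\rho(z)=[t,t+\rho^2]\times\{x':|x'-x|\le\rho\}$. A point $z\in\mathcal B$ with $f(z)>0$ is *regular* if

$$\limsup_{\rho\downarrow0}\frac{|\mathcal D\cap U_\rho(z)|}{|U_\rho(z)|}>0,$$

and *singular* otherwise. The sets of such points are denoted by $\mathcal R$ and $\mathcal S$.

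## 3. The universal constants

Let $H$ be the first positive value of a standard Gaussian random walk. Let $R$ have density $P(H>y)/EH$ on $(0,\infty)$. This is the limiting law of the overshoot over a high level. It is known [6, 18] that

$$\Gamma:=ER=\frac{EH^2}{2EH}=-\frac{\zeta(1/2)}{\sqrt{2\pi}}\approx0.5826.$$

By Corollary 1 of Dieker and Lagos [8], the constants $\Gamma$ and $\Theta$ of [9] are $ER$ and $ER^2$.

For a function $k$ on $\mathbb R$ or $\mathbb R^d$, write $\Pi_\theta k(y)=Ek(y+B_\theta)$ and $\Pi=\Pi_1$. The next lemma solves the discrete problem for a flat boundary. It is in substance classical [6, 12, 18], and a short proof is given in the Appendix.

**Lemma 3.1.** *We have $\operatorname{Var}R=1/4$. Moreover, there is a continuous function $\psi$ on $\mathbb R$ with the following properties.*

1. *$\psi=(\Pi\psi-1)^+$, and $\Pi\psi(y)-1$ has the sign of $y-\Gamma$.*
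2. *$0\le\psi(y)\le(y^+)^2$. The difference $(y^+)^2-\psi(y)$ is bounded and tends to $1/4$ as $y\to\infty$.*

## 4. The approximation theorem

We measure the distance to the stopping region by

$$\delta(t,x)=\inf\{|a(t,x)^{-1/2}(x'-x)|:(t,x')\in\mathcal D\}.$$

**Theorem 4.1.** *Assume Condition 2.1.*

1. *For every $z\in\mathcal C$,*
$$\lim_{h\to0}\frac{V(z)-V^h(z)}h=\frac14E^z[f(Z_*);\,Z_*\in\mathcal R].$$
2. *Let $z_0\in\mathcal R$ and $\varepsilon>0$. There is a neighborhood $N$ of $z_0$ such that, for all small $h$ and all $z=(t,x)\in N$ with $t$ a grid time,*
$$V^h(z)=\phi(z)\ \text{ if }\delta(z)\le(\Gamma-\varepsilon)\sqrt h,\qquad V^h(z)>\phi(z)\ \text{ if }\delta(z)\ge(\Gamma+\varepsilon)\sqrt h.$$

**Example 4.1.** In the setting and notation of [9], the payoff is $e^{-rt}\phi(x)$, the volatility is $x\sigma(x)$, and the stopping region is $\{x\ge x_*\}$. Condition 2.1 holds with $g=e^{-rt}(V(x)+C)$ for large $C$. By smooth fit,

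$$f(t,x_*)=\tfrac12e^{-rt}Ax_*^2\sigma^2(x_*)\phi(x_*),\qquad A=\frac{V''(x_*-)-\phi''(x_*)}{\phi(x_*)}.$$

Since $E e^{-r\tau_*}=V(x)/\phi(x_*)$ for $x<x_*$, part 1 gives

$$\frac{V^h(x)-V(x)}{V(x)}=-\frac18Ax_*^2\sigma^2(x_*)h+o(h),$$

also when $A=0$. If $A>0$, part 2 gives $x_*^h=x_*-\Gamma x_*\sigma(x_*)\sqrt h+o(\sqrt h)$. This is the theorem of [9], with $\Theta-\Gamma^2=1/4$.

**Example 4.2.** Let $dX^i=X^i(r\,dt+\sum_j\sigma_{ij}\,dB^j)$ on $(0,\infty)^d$, with $r>0$ and $(\sigma_{ij})$ constant and invertible. Let $T<\infty$, and consider the basket put $\phi=e^{-rt}(K-\sum_ix_i)^+$.

The value is continuous, and it is positive before $T$. Hence $\phi$ is smooth near $\mathcal B$, with $f=rKe^{-rt}$. Condition 2.1 holds with $g=(1+r)K$.

The function $e^{rt}V$ is nonincreasing in $t$. Since discounted prices are martingales, $e^{rt}V+\sum_ix_i$ is nondecreasing in each $x_i$. So if $(t,x)\in\mathcal B$, then $\mathcal D$ contains every $(t',x')$ with $t'\ge t$ and $x'\le x$. Thus $\mathcal R=\mathcal B$, and on $\mathcal C$,

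$$V-V^h=\frac{rK}4\,E[e^{-r\tau_*};\,\tau_*<T]\,h+o(h).$$

**Example 4.3.** Let $X$ be a Brownian motion on $\mathbb R$, $T=1$ and $\phi=-(1-t)x^2$. Condition 2.1 holds with $g=2-t+x^2$. Here $V=V^h=0$ and $\mathcal B=(0,1)\times\{0\}$. The process hits $\mathcal B$ with positive probability, and $f=1-t>0$ there. All these points are singular, so the restriction to $\mathcal R$ in part 1 cannot be dropped.

### 4.1. Overview of the proof

The idea is to run the process until $u$ falls to a large multiple of $h$. Neither problem stops before then, so $w_h$ is a martingale up to that time. If the path goes on to stop at a regular point, then $w_h$ is already close to $f/4$. Otherwise we show that the remaining loss is negligible.

We begin with some elementary bounds. Put $\xi=g(Z_*)1_{\{\tau_*<T\}}$.

**Lemma 4.2.** *For $z\in\mathcal C\cup\mathcal B$ we have $0\le w_h(z)\le E^z\xi\le g(z)$. At grid times, $w_h\le\min(u/h,g)$ everywhere. If $\alpha\le\beta\le\tau_*$ are stopping times, then*

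$$w_h(Z_\alpha)\le E[w_h(Z_\beta)\mid\mathcal F_\alpha].\tag{4.1}$$

*Equality holds if $u(Z_s)>hg(Z_s)$ for all $s<\beta$.*

*Proof.* Stopping at $\lceil\tau_*\rceil$ loses at most $hE^z\xi$, by part 4 of Condition 2.1. At grid times $V^h\ge\phi$, so $w_h\le u/h$, and in particular $w_h=0$ on $\mathcal D$. Inequality (4.1) follows by optional sampling for $V$ at $\alpha,\beta$ and for $V^h$ at $\lceil\alpha\rceil,\lceil\beta\rceil$. Finally, $u>hg$ implies $V^h>\phi$, so under the last hypothesis the discrete problem does not stop before $\beta$. □

The two main steps are proved in Section 5.

**Proposition 4.3.** *Let $z_n=(t_n,x_n)\in\mathcal C$ and $z_n\to z_0\in\mathcal R$. Then $u(z_n)/\delta(z_n)^2\to f(z_0)$. Suppose also that $h_n\to0$ and $u(z_n)/(h_nf(z_0))\to\lambda^2$, with $\lambda\in[0,\infty)$.*

1. *We have $\limsup_n|w_{h_n}(z_n)/f(z_0)-\frac14|\le\varpi(\lambda)$, where $\varpi$ is a universal nonincreasing function with $\varpi(\infty)=0$.*
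2. *If the $t_n$ are grid times, then for large $n$ we have $V^{h_n}(z_n)=\phi(z_n)$ when $\lambda<\Gamma$, and $V^{h_n}(z_n)>\phi(z_n)$ when $\lambda>\Gamma$.*

For fixed $\varepsilon\in(0,1)$, let $\nu_h$ be the first grid time at which $u(Z)\le\varepsilon hg(Z)$.

**Proposition 4.4.** *Let $z=(t,x)\in\mathcal C$, and let $S$ be a compact subset of $\mathcal S\cap\{t'>t\}$. Then*

$$\lim_{h\to0}P^z\big(\tau_*<\nu_h,\ Z_*\in S,\ w_h(Z_*)>\varepsilon g(Z_*)\big)=0.$$

*Proof of Theorem 4.1.* We start with part 1, and let $h\downarrow0$ along an arbitrary sequence. Fix $M\ge1$, and let $\alpha_h$ be the first time at which $u(Z)\le Mhg(Z)$. By continuity, $\alpha_h\uparrow\tau_*$. By Lemma 4.2,

$$w_h(z)=E^zw_h(Z_{\alpha_h}).\tag{4.2}$$

The same lemma gives $0\le w_h(Z_\beta)\le E[\xi\mid\mathcal F_\beta]$ for every stopping time $\beta\le\tau_*$. All these variables are therefore uniformly integrable.

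Let $\Omega_{\mathcal R}=\{Z_*\in\mathcal R\}$. On this event $Z_{\alpha_h}\to Z_*$, and $u(Z_{\alpha_h})=Mhg(Z_{\alpha_h})$ for small $h$. Proposition 4.3 applies with $\lambda^2=Mg(Z_*)/f(Z_*)\ge M$. Hence

$$\limsup_{h\to0}E^z\big[\,|w_h(Z_{\alpha_h})-\tfrac14f(Z_*)|;\,\Omega_{\mathcal R}\big]\le\varpi(\sqrt M)\,g(z).\tag{4.3}$$

Next let $q_h=P^z(\Omega_{\mathcal R}^c\mid\mathcal F_{\alpha_h})$. The event $\Omega_{\mathcal R}$ is determined by the limit of $Z_{\alpha_h}$, so $q_h\to1_{\Omega_{\mathcal R}^c}$ by martingale convergence. Put $\beta_h=\tau_*\wedge\nu_h$, and note that $\beta_h\ge\alpha_h$. By (4.1) and uniform integrability,

$$E^z[w_h(Z_{\alpha_h});\Omega_{\mathcal R}^c]=E^z[w_h(Z_{\alpha_h})q_h]\le E^z[w_h(Z_{\beta_h})q_h]=E^z[w_h(Z_{\beta_h});\Omega_{\mathcal R}^c]+o(1).$$

We have $w_h(Z_{\beta_h})\le\varepsilon g(Z_{\beta_h})$ except on the event

$$\{\tau_*<\nu_h,\ w_h(Z_*)>\varepsilon g(Z_*)\}.$$

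On this event $Z_*\in\mathcal B$. We claim that its intersection with $\Omega_{\mathcal R}^c$ has probability tending to zero.

If $f(Z_*)=0$, then stopping at the next grid time and using (2.2) shows that $w_h(Z_*)\to0$. Otherwise $Z_*\in\mathcal S$. By inner regularity of the law of $Z_*$, we can choose a compact set $S$ as in Proposition 4.4 with $P^z(Z_*\in\mathcal S\setminus S)$ arbitrarily small. That proposition then proves the claim.

It follows that $\limsup_hE^z[w_h(Z_{\alpha_h});\Omega_{\mathcal R}^c]\le\varepsilon g(z)$. Combine this with (4.2) and (4.3), and let $\varepsilon\to0$ and $M\to\infty$.

Now suppose that part 2 fails along $z_n\to z_0$ and $h_n\to0$. Points of $\mathcal D$ satisfy the assertion, so $z_n\in\mathcal C$. We may assume that $\delta(z_n)/\sqrt{h_n}\to\lambda\in[0,\infty]$, and then $\lambda\ne\Gamma$. By Proposition 4.3, $u(z_n)/(h_nf(z_0))\to\lambda^2$. If $\lambda<\infty$, part 2 of that proposition gives a contradiction. If $\lambda=\infty$, then eventually $u(z_n)>h_ng(z_n)$, so $V^{h_n}(z_n)>\phi(z_n)$, again a contradiction. □

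## 5. Blow-ups and expansions near the free boundary

For $z=(t,x)$ near a point $z_0\in\mathcal B$ with $f(z_0)>0$, define

$$u_{z,\rho}(s,y)=\frac{u(t+\rho^2s,\ x+\rho\,a(z)^{1/2}y)}{\rho^2f(z)}.$$

In the coordinates $(s,y)$, the state process converges weakly to a standard Brownian motion as $z\to z_0$ and $\rho\to0$, provided the starting points converge.

A *global solution* is a function $v$ on $\mathbb R\times\mathbb R^d$, locally in $W^{2,1}_p$ for all $p<\infty$, such that

$$\partial_sv+\tfrac12\Delta v=1_{\{v>0\}},\qquad0\le v\le C(1+|s|+|y|^2).$$

The difference $v_1-v_2$ of two global solutions is a subsolution where it is positive. So the maximum principle gives the following *comparison principle*: if $v_1\le v_2$ at $s=0$, then $v_1\le v_2$ for $s\le0$.

### 5.1. Regular and singular points

The first lemma collects standard estimates. Its proof is in the Appendix.

**Lemma 5.1.** *Let $z_0\in\mathcal B$ and $f(z_0)>0$. There are $c,C>0$ and a neighborhood $N$ of $z_0$ such that the following hold.*

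1. *$u(z')\le C(u(z)+|x'-x|^2+|t'-t|)$ for $z,z'\in N$.*
2. *$\sup_{U_\rho(z)}u\ge c\rho^2$ for $z\in N\cap\overline{\mathcal C}$ and $\rho\le c$.*
3. *Let $z_n\to z_0$, $\rho_n\to0$ and $u(z_n)=O(\rho_n^2)$. Along a subsequence, $u_n=u_{z_n,\rho_n}$ converges to a global solution $v$, locally uniformly together with its spatial gradient. Moreover, $1_{\{u_n>0\}}\to1_{\{v>0\}}$ weakly in $L^2_{\rm loc}$, and $u_n$ eventually vanishes on any compact subset of the interior of $\{v=0\}$.*

Let $\mu$ be the standard Gaussian measure on $\mathbb R^d$. For a global solution $v$, put $v_\lambda(y)=\lambda^{-2}v(\lambda^2,\lambda y)$ and

$$\mathcal E(v,\lambda)=\int\Big(\tfrac14|\nabla v_\lambda|^2-\tfrac12v_\lambda^2+v_\lambda\Big)\,d\mu.$$

In these variables the equation reads

$$\tfrac12\lambda\partial_\lambda v_\lambda+\tfrac12(\Delta-y\cdot\nabla)v_\lambda+v_\lambda=1_{\{v_\lambda>0\}}.$$

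Multiply by $\lambda\partial_\lambda v_\lambda$, which vanishes a.e. on $\{v_\lambda=0\}$, and integrate by parts. This gives Weiss's formula [20]:

$$\lambda\,\partial_\lambda\mathcal E(v,\lambda)=\tfrac12\int(\lambda\partial_\lambda v_\lambda)^2\,d\mu.\tag{5.1}$$

We also use the classification in [5], Lemma 6.3. In our normalization, a nonzero, nonnegative solution on $\{s>0\}$ which has quadratic growth and satisfies $v(\lambda^2s,\lambda y)=\lambda^2v(s,y)$ has one of the forms

$$((y\cdot\mathbf e)^+)^2,\qquad|\mathbf e|=1,\tag{5.2}$$

$$y^\top Qy+ms,\qquad Q\ge0,\quad m\ge0,\quad\operatorname{tr}Q+m=1.\tag{5.3}$$

Their energies are $1/4$ and $1/2$, respectively.

**Lemma 5.2.** *The set $\mathcal R$ is relatively open in $\mathcal B$. Let $z_n\in\mathcal B$, $z_n\to z_0\in\mathcal R\cup\mathcal S$, $\rho_n\to0$ and $u_{z_n,\rho_n}\to v$.*

1. *If $z_0\in\mathcal R$, then $v$ has the form (5.2) for all $s$.*
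2. *If every $z_n$ is singular, then $v$ has the form (5.3) for $s\ge0$, and $v\le|y|^2$ for $s\le0$. If $m=0$, then $v=y^\top Qy$ for all $s$. If $Q=0$, then $v=0$ for $s\le0$.*

*Proof.* Any limit $v$ of rescalings centered on $\mathcal B$ inherits the bounds in parts 1 and 2 of Lemma 5.1 at every scale. Its own rescalings about the origin therefore have subsequential limits, as $\lambda\to0$ and as $\lambda\to\infty$, which are nonzero on $\{s>0\}$. By (5.1), these limits are homogeneous there. Hence $\mathcal E(v,\cdot)$ is nondecreasing, and its limits at $0$ and $\infty$ belong to $\{1/4,1/2\}$. Also by (5.1) and the classification, if it is constant on an interval, its value there is $1/4$ or $1/2$.

For $z\in\mathcal B$ near $z_0$, let $\mathcal E(z,\rho)$ be the integral defining $\mathcal E(u_{z,\rho},1)$, restricted to $|y|\le\rho^{-1/2}$. It is continuous in $z$. Part 1 of Lemma 5.1 and interior estimates bound the integrand by $C(1+|y|^4)$. Thus, along any sequence with $u_{z_n,\rho_n}\to v$,

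$$\mathcal E(z_n,\lambda_n\rho_n)\to\mathcal E(v,\lambda)\qquad\text{whenever }\lambda_n\to\lambda>0.$$

We claim that there are a neighborhood $N$ of $z_0$ and $\rho_0>0$ such that, for $z\in N\cap\mathcal B$ and $\rho\le\rho_0$,

$$\mathcal E(z,\rho)\le\tfrac38\quad\Longrightarrow\quad\mathcal E(z,\rho/2)\le\tfrac38.\tag{5.4}$$

Otherwise some limit would satisfy $\mathcal E(v,1)\le\frac38\le\mathcal E(v,\frac12)$. Its energy would then equal $3/8$ on an interval, which is impossible.

Call $z\in N\cap\mathcal B$ *flat* if $\mathcal E(z,\rho)<3/8$ for some $\rho\le\rho_0$. This is a relatively open condition.

Suppose the centers $z_n$ converge to a flat point, and let $\rho$ be such a radius for that point. By (5.4), for large $n$ we have $\mathcal E(z_n,2^{-k}\rho)\le3/8$ for all $k\ge0$. Any limit $v$ then has $\mathcal E(v,\lambda)\le3/8$ for arbitrarily large $\lambda$, so $\mathcal E(v,\cdot)\equiv1/4$. Thus $v$ has the form (5.2) for $s\ge0$, and for all $s$ by comparison.

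Suppose instead that no center $z_n$ is flat. Then $\mathcal E(v,\cdot)\ge3/8$, so $\mathcal E(v,\cdot)\equiv1/2$ and $v$ has the form (5.3) for $s\ge0$.

Taking constant centers and using the weak convergence of the indicators, we see that $\mathcal D$ has density $1/2$ at flat points and density $0$ at the others. So the flat points are exactly the regular points in $N$.

The remaining statements in part 2 follow by comparison with the global solution $y^\top Qy/\operatorname{tr}Q$, or with $0$ when $Q=0$. □

We next pass to the limit in the discrete problem, using the half-relaxed limits of Barles and Perthame [2].

**Lemma 5.3.** *Let $z_n=(t_n,x_n)\to z_0\in\mathcal R\cup\mathcal S$, $h_n\to0$, $u_{z_n,\sqrt{h_n}}\to v$ and $(\lceil t_n\rceil-t_n)/h_n\to\theta$. Assume one of the following.*

- *$v=((y\cdot\mathbf e+\lambda)^+)^2$. In this case put $\Psi(y)=\psi(y\cdot\mathbf e+\lambda)$.*
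- *$v=(y\cdot\mathbf e)^2$. In this case put $\Psi=v$.*

*Then*

$$w_{h_n}(z_n)/f(z_0)\to v(0)-\Pi_\theta\Psi(0)+\theta.\tag{5.5}$$

*In the second case this limit is zero. If the $t_n$ are grid times, then also*

$$\frac{E^{z_n}V^{h_n}(Z_{t_n+h_n})-\phi(z_n)}{h_nf(z_0)}\to\Pi\Psi(0)-1.\tag{5.6}$$

*Proof.* In both cases $\Psi=(\Pi\Psi-1)^+$, $0\le\Psi\le v$, and $v-\Psi$ is bounded.

For $k\ge0$, let $\psi_{n,k}(y)$ be the function $(V^{h_n}-\phi)/(h_nf(z_n))$ at time $\lceil t_n\rceil+kh_n$, in the rescaled space variable. Let $\overline\psi_k(y)$ and $\underline\psi_k(y)$ be the upper and lower limits of $\psi_{n,k}(y')$ as $n\to\infty$ and $y'\to y$. By Lemma 4.2,

$$(v-C)^+\le\underline\psi_k\le\overline\psi_k\le v,$$

with $C$ independent of $k$.

At a grid time $t<T-h$, the dynamic programming equation is

$$(V^h-\phi)(z)=\Big(E^z(V^h-\phi)(Z_{t+h})+E^z\phi(Z_{t+h})-\phi(z)\Big)^+.$$

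Divide by $h_nf(z_n)$. By (2.2), the last two terms contribute $-1+o(1)$. In the first term, paths that leave a fixed neighborhood of $z_0$ are negligible by (2.1). On the other paths, part 1 of Lemma 5.1 gives uniform integrability. Weak convergence to Brownian motion and Fatou's lemma now yield

$$\overline\psi_k\le(\Pi\overline\psi_{k+1}-1)^+,\qquad\underline\psi_k\ge(\Pi\underline\psi_{k+1}-1)^+.$$

Let $\Delta_k$ be either $(\overline\psi_k-\Psi)^+$ or $(\Psi-\underline\psi_k)^+$. These functions are uniformly bounded and satisfy $\Delta_k\le v$ and $\Delta_k\le\Pi\Delta_{k+1}$. Hence $\Delta_{k+j}(y+B_j)$, $j=0,1,\dots$, is a bounded submartingale. The walk $B_j\cdot\mathbf e$ is recurrent, so $\liminf_jv(y+B_j)=0$ a.s. The submartingale therefore tends to zero, and $\Delta_k=0$.

Thus $\psi_{n,k}\to\Psi$ locally uniformly for each $k$. Taking one more expectation in the same way, up to time $\lceil t_n\rceil$ or $t_n+h_n$, gives (5.5) and (5.6). In the second case $\Pi_\theta v=v+\theta$, so the limit in (5.5) is zero. □

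### 5.2. Proof of Proposition 4.3

We first show that if $\rho_n\to0$ and $u(z_n)/(\rho_n^2f(z_0))\to\lambda^2$, then every subsequential limit of $u_{z_n,\rho_n}$ has the form

$$((y\cdot\mathbf e+\lambda)^+)^2.\tag{5.7}$$

Let $z_n'$ be a point of $\mathcal D$ nearest to $z_n$ for the distance $|x-x'|+|t-t'|^{1/2}$, and let $d_n$ be that distance. Then $z_n'\to z_0$, and $z_n'\in\mathcal B$ for large $n$. By Lemma 5.2, along a subsequence $u_{z_n',d_n}$ converges to a function $v$ of the form (5.2). We may also assume that the rescaled points $z_n$ converge to a point $\bar z$.

The rescaled functions are positive on a fixed neighborhood of $\bar z$. Hence $\partial_sv+\frac12\Delta v=1$ near $\bar z$, which for (5.2) forces $v(\bar z)>0$. This argument applies along every subsequence, so $d_n^2=O(u(z_n))$.

Thus $d_n=O(\rho_n)$, and $d_n=o(\rho_n)$ if $\lambda=0$. Applying Lemma 5.2 to $u_{z_n',\rho_n}$ and translating, we obtain (5.7).

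Now take $\rho_n^2=u(z_n)/f(z_n)$, so that $\lambda=1$. The limit is positive for $|y|<1$, and the interior of its zero set is $\{y\cdot\mathbf e<-1\}$. By part 3 of Lemma 5.1, $\delta(z_n)/\rho_n\to1$. This is the first assertion.

For the other two, take $\rho_n=\sqrt{h_n}$ and apply Lemma 5.3 along subsequences. For a one-dimensional Brownian motion $B$, the limit in (5.5) is

$$E\big[(\lambda+B_\theta)^2-\psi(\lambda+B_\theta)\big].$$

By Lemma 3.1 this tends to $1/4$ as $\lambda\to\infty$, uniformly in $\theta\in[0,1]$. This proves part 1. The limit in (5.6) is $\Pi\psi(\lambda)-1$, which has the sign of $\lambda-\Gamma$. This proves part 2. □

### 5.3. Proof of Proposition 4.4

Let $S_h$ be the closure of $\{z'\in S:w_h(z')>\varepsilon g(z')\}$, and let

$$F_h=\{\tau_*<\nu_h,\ Z_*\in S_h\}.$$

It suffices to show that $P^z(F_h)\to0$. We regard each approach of the path to $S_h$ as a trial. A trial has a definite chance of bringing about the time $\nu_h$, and a much smaller chance of ending in $F_h$. The path may approach $S_h$ very quickly, so we need trials at all scales.

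Put $r_k=2^{k+1}\sqrt h$ for $k\ge0$. For a constant $\Lambda\ge1$ to be chosen, define the compact sets

$$G_k=\{(t'-r_k^2,\,x''):\ (t',x')\in S_h,\ |x''-x'|\le\Lambda r_k\}.$$

*Step 1: the expected number of trials.* We claim that there is $c_0\in(0,1)$, independent of $\Lambda$, and there are $c_1,r_*>0$, depending on $\Lambda$, with the following property. For small $h$ and $r_k\le r_*$, the process started in $G_k$ satisfies $u\le\varepsilon hg$ at some grid time, after an elapsed time less than $r_k^2$, with probability at least

$$p_k=c_1c_0^k.$$

By part 2 of Lemma 5.2 and compactness of $S$, there is $\eta>0$ such that, for small $h$ and every $(t',x')\in S$,

$$u\le\varepsilon hg\quad\text{on }[t'-2h,t']\times\{x'':|x''-x'|\le\eta\sqrt h\}.$$

Start from a point of $G_k$ associated with $(t',x')$. Require that $|X_{t'-r_j^2}-x'|\le r_j$ for $j=k-1,\dots,0$. Then require that $X$ be within $\eta\sqrt h$ of $x'$ at a grid time in $[t'-2h,t'-h]$.

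Each of these moves takes place on a single diffusive scale. By weak convergence to Brownian motion, uniform near $S$, its conditional probability is bounded below when $r_*$ is small. Only the bounds for the first and last moves depend on $\Lambda$ or $\eta$. This proves the claim. We also take $r_*\le1$ and $t+r_*^2\le t'$ for all $(t',x')\in S$.

For fixed $k$, let $\gamma_1$ be the entrance time of $Z$ into $G_k$. Let $\gamma_{i+1}$ be the first time in $G_k$ at or after $\gamma_i+r_k^2$. The claim and the strong Markov property give

$$P^z(\gamma_{i+1}<\nu_h)\le(1-p_k)P^z(\gamma_i<\nu_h).$$

Hence

$$\sum_iP^z(\gamma_i<\nu_h)\le1/p_k.\tag{5.8}$$

Let $k_h$ be the largest $k$ with $r_k\le r_*$. On $F_h$, let $\kappa$ be the least $k\le k_h$ such that

$$|X_{\tau_*}-X_{\tau_*-r_k^2}|\le\Lambda r_k,$$

and put $\kappa=\infty$ if there is none. If $\kappa=k$, then $Z_{\tau_*-r_k^2}\in G_k$. Therefore, on $F_h\cap\{\kappa=k\}$, there is an $i$ with

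$$\gamma_i<\nu_h,\qquad\gamma_i+r_k^2\le\tau_*\le\gamma_i+2r_k^2.\tag{5.9}$$

*Step 2: fixed $k$.* We show that

$$\sup_{(t'',x'')\in G_k}P^{(t'',x'')}\big(\tau_*<\nu_h,\ t''+r_k^2\le\tau_*\le t''+2r_k^2\big)\to0.\tag{5.10}$$

Take $h_n\to0$ and starting points in $G_k$, with associated points $z_n'\in S_{h_n}$. Rescale about $z_n'$ with $\rho_n=\sqrt{h_n}$. Along a subsequence, $z_n'$ converges in $S$ and $u_{z_n',\rho_n}\to v$, where $v$ is as in part 2 of Lemma 5.2. The rescaled process converges to a Brownian motion started at time $-4^{k+1}$. The event in (5.10) requires that $\tau_*$ occur at a rescaled time in $[0,4^{k+1}]$. There are three cases.

(i) Suppose that $m=0$ and $Q$ has rank one. Then $v=(y\cdot\mathbf e)^2$. By the definition of $S_{h_n}$, there are points $z_n''\in S$ within $h_n^2$ of $z_n'$ at which $w_{h_n}>\varepsilon g$. The rescalings about $z_n''$ have the same limit, so Lemma 5.3 gives $w_{h_n}(z_n'')\to0$. Hence this case does not occur.

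(ii) Suppose that $m=0$ and $Q$ has rank at least two, or that $m>0$ and $Q\ne0$. The zero set of $v$ in $\{s\ge0\}$ is then $[0,\infty)\times\ker Q$ or $\{0\}\times\ker Q$, respectively. The Brownian motion a.s. avoids this set. So the minimum of $v$ along its path over $[0,4^{k+1}]$ is a.s. positive, and the probability in (5.10) tends to zero.

(iii) Suppose that $Q=0$. Then $v=0$ for $s\le0$. There is a grid time in the rescaled interval $[-2,-1]$, and at that time $u\le\varepsilon hg$ with probability tending to one. So $\nu_h$ precedes the rescaled time $0$, and again the probability tends to zero.

This proves (5.10). Together with (5.8), (5.9) and the strong Markov property, it gives

$$P^z(F_h,\ \kappa=k)\to0\qquad\text{for each fixed }k.\tag{5.11}$$

*Step 3: large $k$.* Choose $T_1<T$ larger than all the times occurring in $S$, and choose a compact set $O_1\subset\mathcal O$. Let $\Omega_1$ be the event that $X$ stays in $O_1$ until $T_1$. Let $\hat X$ be $X$ stopped at time $T_1$ or on leaving $O_1$, whichever comes first. It has bounded coefficients. So there is a constant $C_1$, independent of $\Lambda$, such that

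$$E\big[\exp(r^{-1}\operatorname{osc}_J\hat X)\mid\mathcal F_{\inf J}\big]\le C_1\tag{5.12}$$

whenever $r\le1$ and $J$ is an interval of length at most $2r^2$ beginning at a stopping time.

Call a time $\theta$ *$k$-fast* if $|\hat X_\theta-\hat X_{\theta-r_j^2}|>\Lambda r_j$ for all $0\le j<k$. Fix $\theta'$, and put

$$J_0=[\theta'-2r_0^2,\theta'],\qquad J_i=[\theta'-2r_i^2,\ \theta'-2r_{i-1}^2]\ \ (i\ge1),\qquad o_i=r_i^{-1}\operatorname{osc}_{J_i}\hat X.$$

If $[\theta'-h,\theta']$ contains a $k$-fast time, then $\sum_{i\le j}2^{i-j}o_i>\Lambda$ for every $j<k$. Summing over $j$ gives $\sum_{i<k}o_i>\Lambda k/2$. By (5.12) and Markov's inequality, this has probability at most $(C_1e^{-\Lambda/2})^k$, conditionally on the path up to time $\theta'-r_k^2/2$. We now fix $\Lambda$ so that $C_1e^{-\Lambda/2}\le c_0/8$.

On $F_h\cap\Omega_1\cap\{\kappa=k\}$, the time $\tau_*$ is $k$-fast. The time window in (5.9) is covered by $4^{k+1}$ intervals of length $h$. Conditioning at $\gamma_i$ and using (5.8), we get

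$$P^z(F_h\cap\Omega_1,\ \kappa=k)\le p_k^{-1}\,4^{k+1}(c_0/8)^k=4c_1^{-1}2^{-k}.\tag{5.13}$$

On $F_h\cap\Omega_1\cap\{\kappa=\infty\}$, the time $\tau_*\in[t+r_*^2,T_1]$ is $k_h$-fast. This interval is covered by $O(1/h)$ intervals of length $h$, and $4^{k_h}$ is of order $1/h$. Hence

$$P^z(F_h\cap\Omega_1,\ \kappa=\infty)=O(h^{-1}8^{-k_h})=O(\sqrt h).\tag{5.14}$$

By (5.11), (5.13), (5.14) and dominated convergence in $k$, we have $P^z(F_h\cap\Omega_1)\to0$. Since $X$ does not leave $\mathcal O$, the probability of $\Omega_1$ can be made arbitrarily close to one. This completes the proof. □

## APPENDIX

### A.1. Proof of Lemma 5.1

Choose a cylinder $N_1$ about $z_0$ such that (2.3) holds near its closure and $f$ is bounded below there by a positive constant. Let $z$ lie in a smaller neighborhood.

For part 1, choose $L>0$ so large that

$$\chi(z')=|x'-x|^2-L(t'-t)$$

satisfies $\mathcal L\chi\le0$ in $N_1$. Let $\mathcal P=\{z':|x'-x|^2\le2L(t'-t)\}$. The function $u$ is nonnegative and $\mathcal Lu$ is bounded. The Krylov–Safonov Harnack inequality ([15], Chapter VII, with time reversed) therefore gives

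$$u(z')\le C(u(z)+t'-t)$$

for $z'\in\mathcal P$ near $z$. For the remaining points of $\mathcal P\cap\overline{N_1}$ this holds because $u$ is bounded.

Outside the interior of $\mathcal P$, the function $\chi$ is comparable to $|x'-x|^2+|t'-t|$. Thus $u\le C(u(z)+\chi)$ on the boundary of $N_1\setminus\mathcal P$. Since $\mathcal Lu\ge0\ge\mathcal L\chi$, the maximum principle extends this inequality to $N_1\setminus\mathcal P$. This proves part 1.

For part 2, suppose first that $z\in\mathcal C$. For small $c$, the function

$$z'\mapsto u(z')-c(|x'-x|^2+t'-t)$$

is a subsolution in $\mathcal C\cap N_1$. It is positive at $z$ and nonpositive on $\mathcal D\cap\{t'\ge t\}$. It is therefore positive at some point of $U_\rho(z)$ with $|x'-x|=\rho$ or $t'=t+\rho^2$, and there $u>c\rho^2$. The case $z\in\overline{\mathcal C}$ follows by continuity.

For part 3, part 1 and the interior $W^{2,1}_p$ estimates ([15], Chapter VII) bound $u_n$ locally in $W^{2,1}_p$. This gives the convergence, and the limit $v$ has quadratic growth. The rescaled coefficients converge to those of $\partial_s+\frac12\Delta$. So $\partial_sv+\frac12\Delta v$ is the weak limit of $1_{\{u_n>0\}}$. It equals $1$ on $\{v>0\}$, and it vanishes a.e. on $\{v=0\}$ because $v\in W^{2,1}_{p,\rm loc}$.

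Finally, suppose that $u_n>0$ at points converging to $\bar z$. By part 2, $v$ takes positive values arbitrarily near $\bar z$. This proves the last assertion. □

### A.2. Proof of Lemma 3.1

The ladder height $H$ has a density and moments of all orders. The Wiener–Hopf factorization of a symmetric continuous walk ([10], Chapter XVIII) gives

$$1-e^{-\theta^2/2}=|1-Ee^{i\theta H}|^2=\theta^2(EH)^2\,|Ee^{i\theta R}|^2.$$

The left side is $\frac12\theta^2(1-\frac14\theta^2+O(\theta^4))$, while $|Ee^{i\theta R}|^2=1-\theta^2\operatorname{Var}R+O(\theta^4)$. Hence $\operatorname{Var}R=1/4$.

Start the Gaussian walk at $y$, and let $Y$ be its first value in $(-\infty,\Gamma]$. Define $\psi(y)=y^2-EY^2$. Then $\psi(y)=0$ for $y\le\Gamma$.

For $y>\Gamma$, the successive minima of the walk are $y-L_j$, where $L_0=0$ and $(L_j)$ is a renewal sequence with increments distributed as $H$. Telescoping and using $EH^2=2\Gamma EH$, we obtain

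$$\psi(y)=\sum_{j\ge0}E\big[2(y-L_j)EH-EH^2;\ L_j<y-\Gamma\big]=2EH\sum_{j\ge0}E(y-\Gamma-L_j)^+.$$

So $\psi$ is continuous and nondecreasing, and it is positive exactly on $(\Gamma,\infty)$. It follows that $\Pi\psi$ is continuous and strictly increasing.

The Markov property gives $\psi(y)=\Pi\psi(y)-1$ for $y>\Gamma$. Letting $y\downarrow\Gamma$ shows that $\Pi\psi(\Gamma)=1$. This proves part 1.

The definition of $\psi$ gives $\psi(y)\le(y^+)^2$. By the key renewal theorem, the first two moments of the overshoot $\Gamma-Y$ are bounded for $y>\Gamma$ and converge to those of $R$ as $y\to\infty$. Therefore

$$y^2-\psi(y)=EY^2\to E(\Gamma-R)^2=\operatorname{Var}R=\tfrac14,$$

which proves part 2. □

## REFERENCES

[1] BALLY, V. and PAGÈS, G. (2003). Error analysis of the optimal quantization algorithm for obstacle problems. *Stochastic Process. Appl.* **106** 1–40.

[2] BARLES, G. and PERTHAME, B. (1987). Discontinuous solutions of deterministic optimal stopping time problems. *RAIRO Modél. Math. Anal. Numér.* **21** 557–579.

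[3] BENSOUSSAN, A. and LIONS, J.-L. (1982). *Applications of Variational Inequalities in Stochastic Control.* North-Holland, Amsterdam.

[4] BLANK, I. (2001). Sharp results for the regularity and stability of the free boundary in the obstacle problem. *Indiana Univ. Math. J.* **50** 1077–1112.

[5] CAFFARELLI, L., PETROSYAN, A. and SHAHGHOLIAN, H. (2004). Regularity of a free boundary in parabolic potential theory. *J. Amer. Math. Soc.* **17** 827–869.

[6] CHERNOFF, H. (1965). Sequential tests for the mean of a normal distribution IV (discrete case). *Ann. Math. Statist.* **36** 55–68.

[7] CHERNOFF, H. and PETKAU, A. J. (1976). An optimal stopping problem for sums of dichotomous random variables. *Ann. Probab.* **4** 875–889.

[8] DIEKER, A. B. and LAGOS, G. R. (2017). On the Euler discretization error of Brownian motion about random times. arXiv:1708.04356.

[9] DUPUIS, P. and WANG, H. (2005). On the convergence from discrete to continuous time in an optimal stopping problem. *Ann. Appl. Probab.* **15** 1339–1366.

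[10] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[11] HERZBERG, F. S. (2005). Continuity corrections for certain perpetual American and Bermudan options on multiple assets. arXiv:math/0511106.

[12] HOGAN, M. L. (1986). Comments on a problem of Chernoff and Petkau. *Ann. Probab.* **14** 1058–1063.

[13] HOWISON, S. (2007). A matched asymptotic expansions approach to continuity corrections for discretely sampled options. Part 2: Bermudan options. *Appl. Math. Finance* **14** 91–104.

[14] LAI, T. L., YAO, Y.-C. and AITSAHLIA, F. (2007). Corrected random walk approximations to free boundary problems in optimal stopping. *Adv. in Appl. Probab.* **39** 753–775.

[15] LIEBERMAN, G. M. (1996). *Second Order Parabolic Differential Equations.* World Scientific, River Edge, NJ.

[16] LINDGREN, E. and MONNEAU, R. (2015). Pointwise regularity of the free boundary for the parabolic obstacle problem. *Calc. Var. Partial Differential Equations* **54** 299–347.

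[17] PESKIR, G. and SHIRYAEV, A. (2006). *Optimal Stopping and Free-Boundary Problems.* Birkhäuser, Basel.

[18] SIEGMUND, D. (1985). *Sequential Analysis: Tests and Confidence Intervals.* Springer, New York.

[19] SUN, D. (2020). The convergence rate from discrete to continuous optimal investment stopping problem. arXiv:2004.14627.

[20] WEISS, G. S. (1999). Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems. *SIAM J. Math. Anal.* **30** 623–644.
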